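\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newcommand{\DS}{\operatorname{DS}}
\newcommand{\EDS}{\operatorname{EDS}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Surgery number gaps by counting pairs]
{Unbounded Surgery Number Gaps by Counting Exchanged Pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Guo and Yan showed that, for each $k\geq1$, some closed oriented $3$-manifold with an involution has integral Dehn surgery number $k$ and equivariant surgery number $2k$. We give a simpler proof. In a periodic surgery description of an involution $\tau$ of $Y$, the group $(1-\tau_*)H_1(Y)$ is generated by one element for each pair of exchanged components, and counting these pairs gives the required lower bound. The argument covers the original examples, connected sums of $L(15,4)$, and also connected sums of $S^1\times S^2$. The same count shows that the gap is unbounded among irreducible manifolds.
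\end{abstract}

\maketitle

\section{Introduction}

Lickorish~\cite{Lickorish} and Wallace~\cite{Wallace} proved that integral surgery on links in $S^3$ produces all closed connected oriented $3$-manifolds. The surgery number $\DS(Y)$ records how many components are needed to produce $Y$. Lower bounds that go beyond homology tend to be difficult; see Auckly~\cite{Auckly} and, for recent work, Daemi--Liu--Miller Eismeier~\cite{DLM} and Golla--Kegel~\cite{GK}.

Sakuma~\cite{Sakuma} showed that the link can be chosen periodic, in such a way that its rotation induces any prescribed orientation-preserving map $\phi\colon Y\to Y$ of finite order. Counting the components of such links gives the equivariant surgery number $\EDS(Y,\phi)\geq\DS(Y)$. Parts (b) and (c) of Problem~1.15 in the K3 list~\cite{K3} ask whether the gap between the two numbers is unbounded, and whether it can be positive for an involution. Guo and Yan~\cite{GY} settled both parts with the theorem below; only the choice $S^1\times S^2$ is added here.

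\begin{theorem}\label{thm:main}
Let $k\geq1$. Some closed connected oriented $3$-manifold $Y_k$ carries a smooth orientation-preserving involution $\tau_k$ with
\[
   \DS(Y_k)=k,\qquad \EDS(Y_k,\tau_k)=2k,
\]
so that the gap equals $k$. Disregarding orientation, one can take for $Y_k$ the connected sum of $k$ copies of $L(15,4)$, or of $k$ copies of $S^1\times S^2$.
\end{theorem}

The proof in~\cite{GY} treats the action on meridians as a signed permutation, shows that its eigenspace dimensions are the same over all fields of characteristic other than $2$, and adds a contribution found modulo $5$ to one found modulo $3$. Our starting point is that a periodic link can be oriented so that no signs occur. Then $1-\tau_*$ kills the meridian of every invariant component, so it detects only exchanged components, and these come in pairs. The factor $2$ in the theorem is the size of a pair. No eigenspaces or comparison of primes are needed.

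The remaining ingredients come from earlier work. The $(4,4)$-framed Hopf link and the idea of repeating it along the axis are from~\cite{GY}. The Hopf-link involution of $S^1\times S^2$, with its action on homology, appears in Przytycki--Sokolov~\cite[Remark~2.12]{PS}. That a periodic knot keeps its orientation under the symmetry is well known; see, for example,~\cite[Section~5]{DHM}. Where~\cite{GY} quotes Moser's theorem~\cite{Moser} to obtain $L(15,4)$ from a torus knot, we check the one case needed with a single Dehn twist, by Lickorish's method.

The count also applies to irreducible manifolds. Part (a) below gives another proof of~\cite[Theorem~1.2]{GY}.

\begin{theorem}\label{thm:irreducible}
The following irreducible manifolds $Z$ have orientation-preserving involutions $\sigma$ with the stated properties.
\begin{enumerate}
\item[(a)] For $Z=L(p,1)$ with $p\geq3$: $\DS(Z)=1$ and $\EDS(Z,\sigma)\geq2$.
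\item[(b)] For $Z=\Sigma_g\times S^1$, with $\Sigma_g$ the closed oriented surface of genus $g\geq1$: $\DS(Z)=2g+1$ and $\EDS(Z,\sigma)\geq4g$.
\end{enumerate}
\end{theorem}

Definitions and standard facts are collected in Section~2. We describe the Hopf-link examples in Section~3, count exchanged pairs in Section~4, and deduce Theorem~\ref{thm:main} in Section~5. Theorem~\ref{thm:irreducible} is proved in Section~6.

\section{Preliminaries}

We work smoothly, with integral homology and integral framings. The smallest size of a generating set of an abelian group $A$ is written $d(A)$. If $A$ is cyclic and nontrivial, then $d(A^k)=k$.

Write $S^3_L$ for the result of surgery on a framed link $L$, and $\DS(Y)$ for the fewest components of a link with $S^3_L\cong Y$. Recall that mirroring $L$ and negating its framings reverses the orientation of $S^3_L$, and that a split union of links gives a connected sum. If $L$ has oriented components $K_i$ with framings $n_i$, then $H_1(S^3_L)$ is presented by the meridians $\mu_i$ and the relations
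\begin{equation}\label{eq:presentation}
   n_i\mu_i+\sum_{j\neq i}\lk(K_i,K_j)\,\mu_j=0;
\end{equation}
see~\cite[Section~5.3]{GS}. In particular, $\DS(Y)\geq d(H_1(Y))$.

A \emph{half-turn} is a diffeomorphism of $S^3$ conjugate to the standard rotation by $\pi$, and its \emph{axis} is its circle of fixed points. The next definition is the one used in~\cite{GY}, which follows~\cite{Sakuma}.

\begin{definition}\label{def:periodic}
A framed link $L$ is \emph{periodic} for a half-turn $\rho$ if $\rho$ preserves $L$ and its framings, and each component either misses the axis or is the axis. The restriction of $\rho$ to the link exterior then extends to an involution $\rho_L$ of $S^3_L$. For an orientation-preserving involution $\tau$ of $Y$, the number $\EDS(Y,\tau)$ is the fewest components of a periodic link for which $(S^3_L,\rho_L)$ is equivariantly and orientation-preservingly diffeomorphic to $(Y,\tau)$.
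\end{definition}

Since $\rho$ preserves the orientation of $S^3$ and agrees with $\rho_L$ on the exterior,
\begin{equation}\label{eq:action}
   (\rho_L)_*\mu_i=\mu_j
   \quad\text{whenever $\rho(K_i)=K_j$ as oriented knots.}
\end{equation}

Finally, let $T\subset S^3$ be the standard Heegaard torus. For primitive $\alpha,\beta\in H_1(T)$, let $M(\alpha,\beta)$ be the union of two solid tori along $T$ with meridians $\alpha$ and $\beta$. We use two classical facts~\cite[Chapter~9]{Rolfsen}.
\begin{enumerate}
\item[(A)] If $e,f$ is a basis of $H_1(T)$, then $M(e,e)=S^1\times S^2$, and $M(e,qe+pf)$ is the lens space $L(p,q)$ up to orientation.
\item[(B)] Cutting $S^3$ along $T$ and regluing by a Dehn twist of either sign about a simple closed curve $C\subset T$ is an integral surgery on $C$~\cite{Lickorish}. (The change takes place in a tubular neighborhood of $C$, whose meridian is altered by $\pm1$ parallel copy of $C$.)
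\end{enumerate}

\section{The exchanged Hopf link}

In $S^3\subset\C^2$, orient the positive Hopf link $H=K_1\cup K_2$ by the parametrizations $(e^{it},0)$ and $(0,e^{it})$. The map $\rho(z_1,z_2)=(z_2,z_1)$ is unitary with eigenvalues $1$ and $-1$, so it is a half-turn. Its axis $\{z_1=z_2\}$ misses $H$, and it exchanges $K_1$ and $K_2$ as oriented knots. Fix $n\in\{1,4\}$, frame both components by $n$, and put $(Y,\tau)=(S^3_H,\rho_H)$.

\begin{proposition}\label{prop:block}
The groups $H_1(Y)$ and $(1-\tau_*)H_1(Y)$ are cyclic and nontrivial, and $Y$ is an integral surgery on a knot. Up to orientation, $Y$ is $S^1\times S^2$ for $n=1$ and $L(15,4)$ for $n=4$.
\end{proposition}

\begin{proof}
Let $x,y$ be the meridians of $K_1,K_2$. The relations~\eqref{eq:presentation} are $nx+y=x+ny=0$, so $H_1(Y)\cong\Z/(n^2-1)$ with generator $x$. By~\eqref{eq:action}, the group $(1-\tau_*)H_1(Y)$ is generated by $x-y=(n+1)x$. This element is $2\in\Z$ for $n=1$ and $5\in\Z/15$ for $n=4$, so it is nonzero.

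The exterior of $H$ is $T\times[0,1]$, and $x,y$ form a basis of $H_1(T)$ in which the meridian of each component is the longitude of the other. Hence
\[
   S^3=M(x,y),\qquad Y=M(nx+y,\;x+ny).
\]
In the basis $e=nx+y$, $f=-x$ we have $x+ny=ne+(n^2-1)f$, so (A) identifies $Y$ as claimed.

The manifold $S^1\times S^2$ is $0$-surgery on the unknot. For $L(15,4)$, take a simple closed curve $C\subset T$ in the class $2x+7y$. Its intersection number with $y$ is $\pm2$, so one of the two Dehn twists about $C$ sends $y$ to $y+2(2x+7y)=4x+15y$. By (B) and (A), an integral surgery on $C$ gives $M(x,4x+15y)=L(15,4)$. Mirroring, if necessary, gives the orientation of $Y$.
\end{proof}

\section{A lower bound from exchanged pairs}

\begin{proposition}\label{prop:pairs}
Every orientation-preserving involution $\sigma$ of a closed connected oriented $3$-manifold $Z$ satisfies
\[
   \EDS(Z,\sigma)\geq 2\,d\bigl((1-\sigma_*)H_1(Z)\bigr).
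\]
\end{proposition}

\begin{proof}
Let $(Z,\sigma)=(S^3_L,\rho_L)$ with $L$ periodic for a half-turn $\rho$. If $\rho$ maps a component to itself, it acts on that circle either as the identity or without fixed points. In both cases it preserves the orientation of the circle, because an orientation-reversing homeomorphism of a circle has exactly two fixed points. The other components form exchanged pairs, say $r$ of them. Orient each pair so that $\rho$ matches the two orientations.

By~\eqref{eq:action}, $\sigma_*$ now permutes the meridians, which generate $H_1(Z)$. The map $1-\sigma_*$ sends the meridian of an invariant component to $0$, and the meridians $\mu,\mu'$ of an exchanged pair to $\pm(\mu-\mu')$. Its image is therefore generated by $r$ elements, while $L$ has at least $2r$ components.
\end{proof}

\section{Gaps of every size}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Keep the notation of Section~3. Stereographic projection from a point of the axis turns $\rho$ into a half-turn about a line in $\R^3$. Let $L_k$ consist of $k$ translates of $H$ along this line, far enough apart to lie in disjoint balls. The translations commute with $\rho$, so $L_k$ is periodic. Put $(Y_k,\tau_k)=(S^3_{L_k},\rho_{L_k})$. Then $Y_k$ is the connected sum of $k$ copies of $Y$, which Proposition~\ref{prop:block} identifies.

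The presentation~\eqref{eq:presentation} for $L_k$ is the direct sum of $k$ copies of that for $H$, and $(\tau_k)_*$ exchanges the two generators in each copy. By Proposition~\ref{prop:block}, each of $H_1(Y_k)$ and $(1-(\tau_k)_*)H_1(Y_k)$ is thus the $k$th power of a nontrivial cyclic group and needs $k$ generators. The first group gives $\DS(Y_k)\geq k$, and the second gives $\EDS(Y_k,\tau_k)\geq2k$ by Proposition~\ref{prop:pairs}.

Both bounds are attained: the first by a split union of $k$ copies of the knot in Proposition~\ref{prop:block}, and the second by $L_k$.
\end{proof}

\begin{remark}\label{rem:strong}
Definition~\ref{def:periodic} excludes strongly inverted components, and Proposition~\ref{prop:pairs} relies on this. The argument of~\cite{GY} shows that for $n=4$ at least $2k$ components are needed even if such components are admitted. Although this is not part of Theorem~\ref{thm:main}, it too has a short proof, an integral version of theirs. Let $V\cong\Z^m$ be the first homology of the exterior of any invariant $m$-component link inducing $(Y_k,\tau_k)$. The groups $(1+\rho_*)V$ and $(1-\rho_*)V$ are free, and their ranks add up to $m$, as one sees over $\mathbb Q$. Since $(\tau_k)_*=-4$ on $(\Z/15)^k$, they map onto $(\Z/5)^k$ and $(\Z/3)^k$, respectively. Hence $m\geq2k$.
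\end{remark}

\section{Irreducible examples}

Here the exclusion of strongly inverted components in Definition~\ref{def:periodic} is again in force.

\begin{proof}[Proof of Theorem~\ref{thm:irreducible}]
The manifolds are irreducible because they are covered by $S^3$ or $\R^3$.

(a) The space $L(p,1)$ is an integral surgery on the unknot and has $H_1=\Z/p$, so its surgery number is $1$. It is also the quotient of $S^3\subset\C^2$ by the scalar action of the $p$th roots of unity. Complex conjugation of both coordinates preserves orientation and inverts this group, so it induces an involution $\sigma$ with $\sigma_*=-1$. As $p\geq3$, the image of $1-\sigma_*=2$ is nonzero, and Proposition~\ref{prop:pairs} gives $\EDS(Z,\sigma)\geq2$.

(b) The manifold $Z$ bounds $\Sigma_g\times D^2$, which is built from a $4$-ball with $2g$ one-handles and one two-handle. Trading the one-handles for $0$-framed unknots~\cite[Section~5.4]{GS} gives a surgery link with $2g+1$ components. Since $H_1(Z)\cong\Z^{2g+1}$, we get $\DS(Z)=2g+1$. Let $\sigma=\iota\times\id$, where $\iota$ is the hyperelliptic involution, which acts by $-1$ on $H_1(\Sigma_g)$. Then $(1-\sigma_*)H_1(Z)=2H_1(\Sigma_g)\cong\Z^{2g}$, and Proposition~\ref{prop:pairs} gives $\EDS(Z,\sigma)\geq4g$.
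\end{proof}

\end{document}
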